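\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype,paralist}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}

\title{\textbf{Optimal Clustered 3-Colouring of\\ Planar Graphs and Graphs on Surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex colouring has \defn{clustering} $c$ if no connected monochromatic subgraph has more than $c$ vertices. We prove that every planar graph with maximum degree $\Delta$ has a 3-colouring with clustering $O(\sqrt{\Delta})$, which is best possible. The previous bound was $O(\Delta^2)$, and it was open whether $O(\Delta)$ can be achieved. The same proof shows that every $n$-vertex planar graph has a 3-colouring with clustering $O(n^{1/3})$. This is also best possible, and improves on $O(n^{4/9})$. For graphs of Euler genus $g$, both results hold with an additive term $O(g)$, which is again optimal.
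\end{abstract}

\section{Introduction}

In this paper a \defn{colouring} of a graph is any assignment of colours to its vertices, so adjacent vertices may receive the same colour. A \defn{cluster} is the vertex set of a component of the subgraph induced by one colour class. A colouring has \defn{clustering} $c$ if all its clusters have size at most $c$; see Wood~\cite{Wood} for background. Our goal is to determine, up to a constant factor, the clustering that three colours can guarantee for planar graphs and for graphs on surfaces.

For planar graphs, four colours give clustering 1 \cite{AH89,RSST97}, whereas with two colours the Hex Lemma~\cite{Gale79} forces arbitrarily large clusters already at maximum degree 6. Kleinberg, Motwani, Raghavan and Venkatasubramanian~\cite{KMRV97} showed that large clusters are also unavoidable with three colours, and asked whether their size can then be bounded in terms of the maximum degree $\Delta$. Esperet and Joret~\cite{EJ14} proved the bound $\Delta^{O(\Delta)}$. This was reduced to $O(\Delta^{37})$ by Liu and Wood~\cite{LW}, and to $O(\Delta^2)$ by Dujmovi\'c, Esperet, Morin, Walczak and Wood~\cite{DEMWW}, who asked whether $O(\Delta)$ holds. In the other direction, a construction in \cite{EJ14} gives the lower bound $\Omega(\sqrt{\Delta})$. Our main result (Corollary~\ref{PlanarDegree}) is the matching upper bound $O(\sqrt{\Delta})$.

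The same problem has been studied in terms of the number $n$ of vertices. Here the construction in \cite{KMRV97} gives the lower bound $\Omega(n^{1/3})$. Linial, Matou\v{s}ek, Sheffet and Tardos~\cite{LMST08} proved the upper bound $O(n^{1/2})$, which Dujmovi\'c, Morin, Norin and Wood~\cite{DMNW} recently improved to $O(n^{4/9})$. We close this gap as well, by proving the upper bound $O(n^{1/3})$ (Corollary~\ref{PlanarOrder}).

Both results extend to surfaces; see \cite{MT01} for the standard definitions. For graphs of Euler genus $g$, the bounds $O(g^3\Delta^2)$ and $O(g\Delta^6)$ were obtained in \cite{DEMWW}. For fixed $g$, Dujmovi\'c, Houdrouge and Morin~\cite{DHM} proved the bound $O(n^{4/9})$. We prove (Theorem~\ref{Main}) the bound
\[ O\bigl(\min\{\sqrt{\Delta},\,n^{1/3}\}+g\bigr), \]
where the implied constant is absolute. The linear dependence on $g$ is necessary, even for graphs of bounded degree (Section~\ref{Lower}).

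The proof in \cite{DEMWW} is based on layerings and treewidth. We use neither. Our starting point is the method of islands, introduced by Esperet and Ochem~\cite{EO16} and developed by Dvo\v{r}\'ak and Norin~\cite{DN17}, together with the sparsifiers of Dvo\v{r}\'ak and Norin~\cite{DN21}. The closest earlier result is due to Dvo\v{r}\'ak~\cite{Dvorak}: on a fixed surface, the only obstruction to 3-colourability with bounded clustering is a long path whose vertices have two common neighbours. Section~\ref{Clean} adapts these methods to triangulations that have neither such paths nor separating triangles. We give full proofs, since we need bounds that are linear in the genus and in the number of precoloured vertices.

The main new argument is in Section~\ref{General}, where the long paths and the separating triangles are put back. For a parameter $c$, we break each long path into pieces of length $O(c)$, typically by giving some of its vertices the colour of one of the two common neighbours. This costs that neighbour $O(\Delta/c)$ vertices. The difficulty is that every vertex added to a cluster might incur a similar cost again, inside the separating triangles that contain it. When $\Delta\leq c^2$, an averaging argument finds breaking points that incur no further cost, and the total stays $O(c)$.

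\section{Clean Triangulations}
\label{Clean}

Graphs are finite and simple, the colours are always $1,2,3$, and $\N:=\{1,2,\dots\}$. Constants are not optimised.

\subsection{Corridors}
\label{Corridors}

A \defn{triangulation} is a graph with at least four vertices, embedded in a surface so that each face is an open disc bounded by a triangle. We identify a face with its triangle. The embedding orders the neighbours of each vertex cyclically, and \defn{consecutive} neighbours are understood with respect to this order. By Euler's formula, if the surface has Euler genus $g$, then any $n$ vertices span at most $3(n+g)$ edges. A triangulation is \defn{clean} if each of its triangles is a face. In that case the ends of each edge have exactly two common neighbours.

Throughout Section~\ref{Clean}, $B$ is a clean triangulation of a surface of Euler genus $g$, and $Y$ is a set of at least three vertices of $B$. A \defn{corridor} is a path in $B-Y$ with at least two vertices, all of which have degree 4 in $B$ and are adjacent to the same two vertices. These two vertices are the \defn{walls} of the corridor.

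An end of a corridor is adjacent to the two walls, to the next vertex of the corridor, and to a fourth vertex. This fourth vertex is adjacent to both walls. It does not lie on the corridor: otherwise the corridor closes up to a cycle, and $B$ consists of this cycle and the two walls, contradicting $|Y|\geq3$.

\subsection{Sparsifiers}

A sparsifier is a small set of vertices that can be coloured last without merging clusters. The idea and the name are from \cite{DN21}. We use a version that also protects the vertices of a given set $F\subseteq V(B)$. Let
\[ \omega_F(v):=\deg(v)+|N(v)\cap F|. \]
A set $S\subseteq V(B)\setminus F$ is an \defn{$F$-sparsifier} if either $S=\{v\}$ and $\omega_F(v)\leq5$, or $S$ induces a \defn{diamond} ($K_4$ minus an edge) and $\omega_F(v)\leq6$ for all $v\in S$.

\begin{lem}
\label{Sparsifier}
Let $S$ be an uncoloured $F$-sparsifier whose neighbours outside $S$ are coloured. Then the vertices of $S$ can be coloured one at a time so that each of them, when it is coloured, has at most one neighbour of its own colour, and no such neighbour in $F$.
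\end{lem}

\begin{proof}
Let $a_i(v)$ be the current number of neighbours of $v$ with colour $i$, where neighbours in $F$ count twice. We may give $v$ colour $i$ if $a_i(v)\leq1$. So $v$ can be coloured unless $a_1(v)=a_2(v)=a_3(v)=2$, which requires that $\omega_F(v)=6$ and that all neighbours of $v$ are coloured. This settles the case $|S|=1$.

Now let $S=\{t,t',u,v\}$ induce a diamond in which $t$ and $t'$ are non-adjacent. In each order used below, every vertex but the last has a later neighbour, so only the last vertex needs attention. Initially $\sum_ia_i(v)\leq3$. If no $a_i(v)$ equals 1, then $\sum_ia_i(v)\leq2$ or some $a_i(v)$ equals 3, and the order $t,t',u,v$ works. So assume that $a_i(v)=1$. If $a_i(t),a_i(t')\leq1$, then give $t$ and $t'$ colour $i$, which makes $a_i(v)=3$, and then colour $u,v$. Otherwise, say $a_i(t)\geq2$. Give $v$ colour $i$, which makes $a_i(t)\geq3$, and then colour $t',u,t$.
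\end{proof}

For $X\subseteq V(B)$, let $e(X)$ be the number of edges of $B[X]$, and let $\partial X$ be the set of vertices in $X$ with a neighbour outside $X$. The next two lemmas will show that deleting sparsifiers makes $B$ sparse.

\begin{lem}
\label{Boundary}
If $e(X)\geq4$, then $|\partial X|\leq 12|X|-4e(X)+12g$.
\end{lem}

\begin{proof}
An isolated vertex of $B[X]$ contributes 1 to the left side and 12 to the right side, so assume there is none. Let $e:=e(X)$. Let $f$ be the number of faces of $B[X]$ that are open discs, and let $t$ be the number that are faces of $B$. A face that is not a disc has Euler characteristic at most 0, so $f\geq e-|X|-g$. Since $B$ is clean and $e\geq4$, every disc face of $B[X]$ that is not a face of $B$ has length at least 4. Thus $2e\geq3t+4(f-t)$, which gives $t\geq 2e-4|X|-4g$.

A vertex with degree $d$ in $B[X]$ lies on at most $d$ of the $t$ faces, and on at most $d-1$ of them if it is in $\partial X$. Hence $|\partial X|\leq 2e-3t\leq 12|X|-4e+12g$.
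\end{proof}

\begin{lem}
\label{Count}
Suppose that $B$ has no corridor with seven vertices. If $Y\cup\partial X\subseteq W\subseteq X$ and $X\setminus W$ contains no $W$-sparsifier, then $|X|\leq2000(|W|+g)$.
\end{lem}

\begin{proof}
Let $U:=X\setminus W$ and $s:=|W|+g$. Each $v\in U$ has $\omega_W(v)\geq6$, and all its neighbours are in $X$. Therefore
\[ \sum_{v\in U}(\omega_W(v)-6)\leq 2e(X)-6|U|\leq 6s. \]
Let $U_+:=\{v\in U:\omega_W(v)\geq7\}$ and $U_0:=U\setminus U_+$. Then $|U_+|\leq6s$, and the degrees of the vertices in $U_+$ sum to at most $42s$. Call a vertex of $U$ \defn{exceptional} if it is in $U_+$, or has a neighbour in $U_+$, or is adjacent to both ends of an edge of $B[W]$. Call the other vertices of $U$ \defn{ordinary}. At most $6s+42s+2e(W)\leq54s$ vertices are exceptional.

Let $v$ be ordinary. Then $v$ has $6-\deg(v)$ neighbours in $W$, no two of them consecutive, and its other neighbours are in $U_0$. In particular $\deg(v)\neq3$. If $\deg(v)\geq5$, then $v$ has three consecutive neighbours in $U_0$. As $B$ is clean, these and $v$ induce a diamond, which is a $W$-sparsifier. Hence $\deg(v)=4$, and the neighbours of $v$ alternate between $W$ and $U_0$.

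It follows that adjacent ordinary vertices have the same two neighbours in $W$. So each component of the subgraph induced by the ordinary vertices is a single vertex or a corridor (a cycle is excluded as in Section~\ref{Corridors}). Each component has at most six vertices and has an exceptional neighbour in $U_0$. Vertices in $U_0$ have degree at most 6, so there are at most $6\cdot54s$ components. Thus $|X|\leq(1+54+36\cdot54)s\leq2000s$.
\end{proof}

\subsection{Islands}

An \defn{island} of a set $X\subseteq V(B)$ is a non-empty set $I\subseteq X\setminus Y$ in which every vertex has at most two neighbours in $X\setminus I$. As in \cite{DN17}, we find small islands by means of separators. Djidjev and Venkatesan~\cite{DV95} proved that an $n$-vertex graph of Euler genus $g$ can be made planar by deleting $O(\sqrt{gn})$ vertices. Lipton and Tarjan~\cite{LT80} proved that an $n$-vertex planar graph has a set of $O(n/\sqrt{k})$ vertices whose deletion leaves components with at most $k$ vertices. Together these results give:

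\begin{lem}[\cite{DV95,LT80}]
\label{Separator}
For every $\eta>0$ and every sufficiently large $k$ (depending only on $\eta$), each graph with Euler genus at most $g$ and $n\geq kg$ vertices has a set of at most $\eta n$ vertices whose deletion leaves components with at most $k$ vertices.
\end{lem}

The following lemma is the main result of this section.

\begin{lem}
\label{CleanColouring}
There is an absolute constant $K\in\N$ with the following property. Suppose that $B$ has no corridor with seven vertices, and that $Y$ is coloured so that no vertex outside $Y$ has neighbours in $Y$ of both colours $1$ and $2$. Then there are an extension of this colouring to $B$ and a set $Z\supseteq Y$ such that:
\begin{compactenum}[\rm(a)]
\item $Z$ is a union of clusters, all of $Z\setminus Y$ has colour $3$, and $|Z|\leq K(|Y|+g)$;
\item every cluster outside $Z$ has size at most $K$;
\item the vertices of $B-Z$ can be ordered so that each has at most $K$ earlier neighbours in $B-Z$;
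\item if $v_1\dots v_6$ is a corridor whose walls have colours $1$ and $2$, then $v_3,v_4\notin Z$.
\end{compactenum}
\end{lem}

\begin{proof}
Let $\eps:=1/16000$. Choose an integer $k\geq6/\eps$ satisfying Lemma~\ref{Separator} for $\eta=\eps/6$, and let $K:=5k$.

Let $F_0:=Y$. For $i=1,2,\dots$, as long as possible, choose an $F_{i-1}$-sparsifier $S_i$, and let $F_i$ consist of $F_{i-1}$, $S_i$ and all neighbours of $S_i$. Let $F$ be the last set $F_i$, and let $R:=V(B)\setminus\bigcup_iS_i$. The sets $S_i$ are pairwise disjoint and non-adjacent, and there is no $F$-sparsifier.

We claim that if $Y\subseteq X\subseteq R$ and $|X|>k(|Y|+g)$, then $X$ has an island of size at most $k$. Let $W:=Y\cup\partial X$. Then $F\cap X\subseteq W$, and the vertices of $X\setminus W$ have all their neighbours in $X$. So a $W$-sparsifier in $X\setminus W$ would be an $F$-sparsifier, and there is none. If $e(X)\geq(3-\eps)|X|$, then Lemmas~\ref{Boundary} and~\ref{Count} give $|X|\leq2000(|Y|+4\eps|X|+13g)$. Thus $|X|\leq4000(|Y|+13g)$, a contradiction. Hence $e(X)<(3-\eps)|X|$.

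Obtain $X'$ from $X$ by deleting $Y$ and the set given by Lemma~\ref{Separator} for $B[X]$. Then $|X'|\geq(1-\eps/3)|X|$, so $e(X)<3|X'|$. Thus some component of $B[X']$ has a vertex set $I$ that meets fewer than $3|I|$ edges of $B[X]$. Replace $I$ by a minimal subset with this property. Then $1\leq|I|\leq k$. A vertex of $I$ with at least three neighbours in $X\setminus I$ could be removed from $I$, so $I$ is an island. This proves the claim.

Starting with $X=R$, repeatedly delete from $X$ an island of size at most $k$, until none is left. Let $Z_0$ be the remaining set. Then $Y\subseteq Z_0$ and $|Z_0|\leq k(|Y|+g)$. Give $Z_0\setminus Y$ colour 3. Colour the islands in the reverse order of their deletion, so that each vertex avoids the colours of its at most two coloured neighbours outside its island. Now every cluster of $B[R]$ lies in $Z_0$ or in one island. Finally, colour each $S_i$ by Lemma~\ref{Sparsifier}, applied with $F_{i-1}$. Let $Z$ be the union of the clusters that meet $Z_0$.

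The last step merges no clusters. Vertices of $S_i$ join a cluster of $B[R]$ only through a neighbour of $S_i$ outside $F_{i-1}$. Such a neighbour is not in $Y$, and it plays this role for only one $i$, since it belongs to $F_i$. So each cluster of $B[R]$ grows by a factor of at most 5, and the clusters contained in $Y$ do not grow. Every other cluster lies in a single $S_i$. This proves (a) and (b). For (c), use the order in which the vertices were coloured.

Consider a corridor as in (d), and suppose that $v\in\{v_3,v_4\}$ is in $Z$. So $v$ has colour 3. If $v\in R$, then $v\in Z_0$. Suppose instead that $v\in S_i$. Every triangle containing $v$ contains a wall, and the walls have degree at least 7, so $S_i=\{v\}$. Then $v$ has a neighbour of colour 3 in $Z_0$, which must lie on the corridor. In both cases $I:=Z_0\cap\{v_1,\dots,v_6\}$ is non-empty. If a wall were outside $Z_0$, then $I$ would be an island of $Z_0$. So both walls are in $Z_0$. Since they have colours 1 and 2, they are in $Y$. This contradicts the hypothesis on $Y$.
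\end{proof}

\section{Planar Graphs and Graphs on Surfaces}
\label{General}

\subsection{Blocks}

Let $G$ be a triangulation in which every triangle is contractible. A triangle that is not a face splits $G$ into a planar triangulation and a triangulation of the original surface, and it is a face of both. Repeating this operation decomposes $G$ into clean triangulations, which we call \defn{blocks}. One block, the \defn{root}, lies on the original surface, and all the others are planar. The blocks are the nodes of a tree $\TT$ with the following standard properties.
\begin{compactitem}
\item The edges of $\TT$ correspond bijectively to the non-facial triangles of $G$. The triangle of an edge $BB'$ equals $B\cap B'$ and is a face of both $B$ and $B'$. All other faces of blocks are faces of $G$.
\item Every edge of $G$ lies in a block, and the blocks containing a vertex $v$ form a subtree $\TT_v$.
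\item The union of the blocks in a subtree that avoids the root is a planar triangulation. Its faces are faces of $G$, except for the triangles of the edges leaving the subtree.
\end{compactitem}

\subsection{Key Lemma}

All our upper bounds follow from the next lemma. Note that it allows precoloured vertices to have large degree.

\begin{lem}
\label{Key}
There are absolute constants $\alpha$ and $\beta$ such that the following holds for every $c\in\N$. Let $G$ be a triangulation of a surface of Euler genus $g$ in which every triangle is contractible. Let $Y$ be a set of at least three coloured vertices. Call the vertices of $Y$ with colour $1$ or $2$ \defn{poles}, and let $p$ be their number. Suppose that:
\begin{compactenum}[\rm(i)]
\item every vertex outside $Y$ has degree at most $c^2$, and no vertex has more than $c^2$ consecutive neighbours outside $Y$;
\item if $p>0$, then $|Y|\leq6$ and at most $25c$ vertices outside $Y$ are adjacent to poles of both colours.
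\end{compactenum}
Then there are an extension of the colouring to $G$ and a union of clusters $Z\supseteq Y$ such that all of $Z\setminus Y$ has colour $3$, $|Z|\leq\alpha(|Y|+pc+g)$, and every cluster outside $Z$ has size at most $\beta c$.
\end{lem}

\begin{proof}
With $K$ from Lemma~\ref{CleanColouring}, let
\[ \alpha:=4000K,\qquad \gamma:=12\alpha,\qquad \beta:=13K+(2K^2+16K)\gamma. \]
We use induction on $|V(G)|$. The induction hypothesis will only be applied to planar triangulations with at most six precoloured vertices, where it gives an extension such that:
\begin{itemize}
\item[$(\ast)$] the clusters containing poles consist of precoloured vertices, the clusters meeting the precoloured set have total size at most $\gamma c$, and every cluster has size at most $\beta c$.
\end{itemize}

\medskip\noindent\textbf{Marked blocks.}
For each pole, the neighbours outside $Y$ form at most five sequences of consecutive neighbours, each of length at most $c^2$. Add to $Y$ at most $c$ evenly spaced vertices from each sequence, and also every vertex adjacent to poles of both colours. This gives a set $Y_1$ with $|Y_1|\leq|Y|+30pc$ such that no pole has more than $c$ consecutive neighbours outside $Y_1$.

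Mark the root, and for each vertex of $Y_1$ mark one block containing it. Then consider each of the at most nine pairs $x,y$ of poles with different colours. If $\TT_x$ and $\TT_y$ are disjoint, mark one block on the shortest path in $\TT$ between them. Otherwise mark every block of $\TT_x\cap\TT_y$. The edges of this subtree correspond to distinct triangles $xyz$ with $z\in Y_1$, so it has at most $|Y_1|$ blocks. In either case, every subtree that meets both $\TT_x$ and $\TT_y$ now contains a marked block.

So far at most $11|Y_1|$ blocks are marked. Let $\TT'$ be the smallest subtree containing them, and also mark the nodes of degree at least 3 in $\TT'$. The final set $M$ of marked blocks satisfies $|M|\leq22|Y_1|$. Let $Y_2$ consist of $Y_1$ and the vertices of the triangles of all edges of $\TT'$ with an end in $M$. Give $Y_2\setminus Y$ colour 3.

For $B\in M$, let $Y_B:=Y_2\cap V(B)$. Then $|Y_B|\geq3$, since $Y_B$ contains a triangle if $|M|>1$, and contains $Y$ otherwise. A vertex of $B$ that lies in another marked block is on the triangle of an edge of $\TT'$ at $B$, and so is in $Y_B$. The degrees in $\TT'$ of the marked blocks sum to $2(|M|-1)$. Hence
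\begin{equation}
\label{SumY}
\sum_{B\in M}|Y_B|\leq|Y_1|+6|M|\leq133|Y_1|.
\end{equation}

\medskip\noindent\textbf{Regions.}
A \defn{region} is the union of the blocks in one component of $\TT-M$. The component is joined to $M$ by one or two edges, and accordingly the region is \defn{pendant} or \defn{linking}. The vertices of the corresponding triangles form the \defn{boundary} of the region, and its other vertices are \defn{interior}. An interior vertex is not in $Y_2$, and lies in no marked block and no other region. By the choice of $M$, no region contains poles of both colours.

Let $G'$ be a region with boundary $Q$. Then $G'$ is a planar triangulation with fewer vertices than $G$. Interior neighbours of a vertex that are consecutive in $G'$ are also consecutive in $G$. So $(G',Q)$ satisfies (i), and no pole has more than $c$ consecutive interior neighbours.

Suppose that $G'$ is linking. Then $Q\subseteq Y_2$, and some colour is absent from $Q$. If two colours are present, then one of them is used only on poles. There are then at most five poles in $Q$, each with at most $5c$ interior neighbours. So we may apply induction to $(G',Q)$ with an absent colour in the role of colour 3. By $(\ast)$, this colours $G'$ with clustering $\beta c$ so that no interior vertex is in a cluster that meets $Q$. Colour every linking region in this way.

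For pendant regions we must allow any colouring of the boundary.

\begin{claim}
Let $G'$ be a pendant region whose boundary triangle $T$ is coloured arbitrarily. Let $m$ be the number of interior vertices with neighbours in $T$ of both colours $1$ and $2$. Then the colouring extends to $G'$ so that the clusters meeting $T$ gain no vertex of colour $1$, at most $m/(3c)$ vertices of colour $2$, and at most $\gamma c$ vertices of colour $3$, while all other clusters have size at most $\beta c$.
\end{claim}

\begin{proof}[Proof of the Claim]
\renewcommand{\qedsymbol}{$\lozenge$}
Draw $G'$ with $T$ as its outer face. Each vertex of $T$ has at most $c^2$ interior neighbours, since they are consecutive. Consider each of the at most two edges $xy$ of $T$ where $x$ has colour 1 and $y$ has colour 2. List the interior common neighbours of $x$ and $y$ as $w_1,\dots,w_\ell$, so that $w_{i+1}$ lies inside the triangle $xyw_i$. Call $w_i$ \defn{heavy} if it is adjacent to more than $c$ interior neighbours of $x$. Since $G'$ has no $K_{3,3}$ subgraph, each interior vertex is adjacent to at most two of $w_1,\dots,w_\ell$. So fewer than $2c$ of them are heavy.

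Split $w_2,\dots,w_\ell$ into consecutive groups of size $3c$, followed by fewer than $3c$ leftover vertices. From each group \defn{select} one vertex that is not heavy, and give it colour 2. If there are two edges $xy$, then their triangles $xyw_1$ have disjoint interiors. Hence at most $m/(3c)$ vertices are selected in total.

The triangles $xys$, for $s$ selected for $xy$, split $G'$ into pieces. Each piece is a planar triangulation, or a single triangle that is already coloured. It contains at most five coloured vertices and satisfies (i). To verify (ii), we count its uncoloured vertices that have neighbours of both colours 1 and 2.
\begin{compactitem}
\item In a piece other than the outermost one, the coloured vertices are $x$, $y$ and one or two selected vertices. Among the uncoloured neighbours of $x$, at most $6c$ are adjacent to $y$, and at most $c$ are adjacent to each selected vertex.
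\item In the outermost piece, each edge $xy$ accounts for at most $3c$ vertices $w_i$, and for at most $c$ common neighbours of $x$ and the first vertex $s$ selected for $xy$, if there is one. Since $s$ lies inside $xyw_1$, the only possible uncoloured common neighbour of $s$ and the third vertex of $T$ is $w_1$.
\end{compactitem}
In both cases the count is at most $8c$, so we may colour each piece by induction. By $(\ast)$, the clusters of colours 1 and 2 that meet $T$ gain only the selected vertices. Every other cluster avoids the triangles $xys$ and thus lies in a single piece, so the remaining bounds also follow from $(\ast)$.
\end{proof}

\noindent\textbf{Colouring a marked block.}
Fix $B\in M$. Corridors in $B$ are taken with respect to $Y_B$. A maximal corridor is \defn{long} if it has at least seven vertices. By Section~\ref{Corridors}, each long corridor is a component of the subgraph induced by the degree-4 vertices of $B$ outside $Y_B$. For each long corridor $v_1\dots v_\ell$, delete the path $P:=v_4\dots v_{\ell-3}$ and add the edge $ww'$, where $w:=v_3$ and $w':=v_{\ell-2}$.

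Call the resulting triangulation $B^*$. It is clean, because the only common neighbours of $w$ and $w'$ are the walls. Only the degrees of the walls change, and they remain greater than 4. So each shortened corridor is again such a component, and $B^*$ has no corridor with seven vertices. By the choice of $Y_1$, we may apply Lemma~\ref{CleanColouring} to $(B^*,Y_B)$. We obtain a colouring of $B^*$ and a set $Z_B$.

We now colour each deleted path $P$. For a face $f$ of $B$ and a vertex $v$ of $f$, let $d_f(v)$ be the number of neighbours of $v$ in the interior of the pendant region bounded by $f$, or 0 if there is no such region. The faces \defn{along $P$} are those formed by a wall and an edge of $wPw'$. None of them is contained in $Y_2$, so each is a face of $G$ or bounds a pendant region. Hence, for a wall $r$, the vertices of $P$ and the interior neighbours of $r$ in these regions are consecutive neighbours of $r$ in $G$, and all are outside $Y_2$. Thus
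\begin{equation}
\label{Wall}
\sum_{f\text{ along }P,\ r\in f}d_f(r)\leq c^2,\qquad\text{and}\qquad |V(P)|\leq c\ \text{ if $r$ is a pole}.
\end{equation}

Call a vertex $u$ of $P$ \defn{light} if $d_f(r)<3c$ for both walls $r$ and both faces $f$ containing the edge $ru$. By \eqref{Wall}, for each wall at most $c/3$ faces violate this inequality. So at most $4c/3$ vertices of $P$ are not light. Split $P$ into consecutive groups of $4c$ vertices, followed by fewer than $4c$ leftover vertices. Since $4c-2>4c/3$, we can choose in each group a light vertex other than its first and last. Call the chosen vertices \defn{cuts}, and call the components of $P$ minus the cuts \defn{runs}. Each run has fewer than $8c$ vertices. Every face containing a cut consists of a wall, the cut and a vertex of a run.

Give all runs in $P$ the least colour $a$ that is used on neither wall. If $a=3$, then the walls have colours 1 and 2, so $w,w'\notin Z_B$ by Lemma~\ref{CleanColouring}(d). If $w$ or $w'$ is in $Z_B$, then it has colour 3. Therefore no run joins a cluster in $Z_B$.

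Suppose that $P$ has cuts. By \eqref{Wall}, neither wall is a pole. If the walls have the same colour, give the cuts the colour that differs from this one and from $a$. Otherwise some wall has colour 1 or 2, and is therefore outside $Z_B$; give the cuts the colour of this wall. Now $B$ is coloured, and $Z_B$ is a union of clusters of $B$.

A \defn{bundle} is a cluster of $B^*$ outside $Z_B$ together with the adjacent runs and cuts of the same colour. Each remaining run or cut is a bundle by itself. Since $ww'$ is an edge of $B^*$, the bundles are disjoint, and each is a union of clusters of $B$. A bundle contains at most $K$ vertices of $B^*$ and at most $K$ runs. A wall outside $Z_B$ has degree at most $c^2$, so it is adjacent to at most $c/4$ cuts. Hence every bundle has size at most $10Kc$.

\medskip\noindent\textbf{Colouring the pendant regions.}
Order $V(B)$ as follows: the poles, then the rest of $Z_B$, then $B^*-Z_B$ as in Lemma~\ref{CleanColouring}(c), then the cuts, and finally the vertices of the runs. Let $f$ be a face of $B$ that bounds a pendant region. Call the three colours \defn{first}, \defn{second} and \defn{third} on $f$ according to their earliest appearance on $f$, with absent colours last. Colour the region by the Claim, with these colours in the roles of $1,2,3$, and let $m_f$ be the corresponding value of $m$. Since $f$ is a triangle, no two clusters of $B$ are merged.

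We first show that $Z_B$ gains no vertices. Suppose that $f$ has a vertex in $Z_B$ whose colour is not first. As $f$ does not contain poles of both colours, this vertex has colour 3, this colour is second, and the first colour is used on one or two poles. A pole has at most $c$ interior neighbours in a pendant region. So $m_f\leq2c$, and the gain is at most $m_f/(3c)<1$.

Now let $C$ be a bundle, and consider the faces $f$ that meet $C$ and bound pendant regions. If the colour of $C$ is first on $f$, then $C$ gains nothing.

Suppose that the colour of $C$ is third on $f$. Then $f$ has three colours, and its last vertex $t$ is in $C$. If $t$ is in a run, then $f$ contains just one vertex of this run, and there are four such faces for each run. Otherwise $f$ meets no run, and hence no cut, so $f$ lies in $B^*$. Its other two vertices do not both have colour 3. So one of them is a pole or an earlier neighbour of $t$ in $B^*-Z_B$. This leaves at most $2(K+6)$ faces for each $t$. In total there are at most $2K^2+16K$ such faces, and $C$ gains at most $\gamma c$ vertices from each.

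Finally, suppose that the colour of $C$ is second on $f$. There are three cases.
\begin{compactitem}
\item $f$ contains a cut in $C$. Then the wall $r$ is the only vertex of $f$ with the first colour. Since cuts are light, $m_f\leq d_f(r)<3c$, and $C$ gains nothing.
\item $f$ contains a vertex $u$ of a run in $C$. If $f$ has two vertices in $C$, then $m_f\leq d_f(r)$, where $r$ is the wall in $f$. Otherwise $f$ is one of the four faces with just one vertex in this run, and $m_f\leq\deg_G(u)\leq c^2$. By \eqref{Wall}, these values $m_f$ sum to at most $6c^2$ for each run.
\item $f\cap C$ lies in $B^*$. Then $m_f\leq\sum_{v\in f\cap C}d_f(v)$. Since $C$ has at most $K$ vertices in $B^*$, each of degree at most $c^2$ in $G$, these values $m_f$ sum to at most $Kc^2$.
\end{compactitem}
So $C$ gains at most $7Kc^2/(3c)\leq3Kc$ vertices from these faces. Altogether $C$ grows to size at most $10Kc+(2K^2+16K)\gamma c+3Kc=\beta c$.

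\medskip\noindent\textbf{Conclusion.}
Carry this out for every $B\in M$, and let $Z:=\bigcup_{B\in M}Z_B$. Distinct marked blocks meet only in $Y_2$, so we obtain a colouring of $G$. A vertex in a bundle of $B$ lies in no other marked block, and every region containing it is a pendant region at a face of $B$. Hence $Z$ is a union of clusters of $G$. Every other cluster lies in the interior of one region, or in one bundle together with the vertices that it gains, and so has size at most $\beta c$. All of $Z\setminus Y$ has colour 3. Since only the root can be non-planar, \eqref{SumY} gives
\[ |Z|\leq K(133|Y_1|+g)\leq\alpha(|Y|+pc+g). \qedhere \]
\end{proof}

\subsection{Upper Bounds}

\begin{thm}
\label{Main}
Every $n$-vertex graph with Euler genus $g$ and maximum degree $\Delta\in\N$ has a $3$-colouring with clustering $O(\min\{\sqrt{\Delta},n^{1/3}\}+g)$.
\end{thm}

\begin{proof}
We may assume that the graph $G$ is connected and has at least three vertices, so $\Delta\geq2$. Embed $G$ in a surface of Euler genus $g$ so that every face is a disc. Inside each face, with boundary walk $v_1\dots v_\ell$, add a new cycle $b_1\dots b_\ell$ and join each $b_i$ to $v_i$ and $v_{i+1}$ (indices modulo $\ell$). Triangulate the inside of the new cycle by a zigzag path. The result is a triangulation $G^+\supseteq G$ with $O(n+g)$ edges. The degree of each vertex of $G$ has tripled, and the new vertices have degree at most 6. So $G^+$ has maximum degree at most $3\Delta$.

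Next we remove the non-contractible triangles. Start with $H:=G^+$, and let $Y_0$ be the vertex set of one face. While some component of $H$ has a non-contractible triangle, cut its surface along this triangle. This doubles the three vertices and creates two triangular holes or one hexagonal hole. Fill each hole with a new vertex adjacent to its whole boundary. Put the six copies and the new vertices in $Y_0$. Each step reduces the total Euler genus, or splits a surface into two surfaces of positive Euler genus with the same total. So there are at most $2g$ steps.

At the end, $|Y_0|\leq16g+3$, and $H$ has $O(n+g)$ edges. The components of $H$ are triangulations of surfaces with total Euler genus at most $g$. In each component, every triangle is contractible and at least three vertices are in $Y_0$. Choose $c$ and $Y$ in either of the following ways.
\begin{compactitem}
\item Let $c:=\lceil\sqrt{3\Delta}\,\rceil$ and $Y:=Y_0$. Every vertex outside $Y$ has degree at most $3\Delta$, and every vertex in $Y$ has at most $3\Delta$ neighbours outside $Y$.
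\item Let $c:=\lceil n^{1/3}\rceil$. Obtain $Y$ from $Y_0$ by adding each vertex of degree $d>c^2$, together with $\lceil d/c^2\rceil$ evenly spaced neighbours. This adds at most $6|E(H)|/c^2=O(c+g)$ vertices.
\end{compactitem}
In both cases $|Y|=O(c+g)$ and condition (i) of Lemma~\ref{Key} holds. Give $Y$ colour 3, and apply Lemma~\ref{Key} with $p=0$ to each component of $H$. The resulting sets $Z$ have total size $O(c+g)$, and all other clusters have size at most $\beta c$. We recover $G^+$ from $H$ by deleting and identifying vertices of $Y_0$, which can only merge clusters inside the sets $Z$. So $G^+$, and hence $G$, has a 3-colouring with clustering $O(c+g)$.
\end{proof}

The case $g=0$ gives the two results for planar graphs.

\begin{cor}
\label{PlanarDegree}
Every planar graph with maximum degree $\Delta\in\N$ has a $3$-colouring with clustering $O(\sqrt{\Delta})$.
\end{cor}

\begin{cor}
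\label{PlanarOrder}
Every planar graph with $n$ vertices has a $3$-colouring with clustering $O(n^{1/3})$.
\end{cor}

\subsection{Lower Bounds}
\label{Lower}

For completeness, we recall two standard constructions, which show that no term in Theorem~\ref{Main} can be improved.

\medskip\noindent\textbf{Degree and order} (see \cite{EJ14,KMRV97}).
Take a path with $k+1$ vertices. For each of its edges $xy$, add a new path with $3k^2$ vertices, all adjacent to $x$ and $y$. This planar graph has maximum degree at most $6k^2+2$ and has $3k^3+k+1$ vertices. Suppose it has a 3-colouring with clustering $k$. Then some edge $xy$ of the first path has ends of different colours. At most $2k-2$ vertices of the path added for $xy$ use these two colours, and its other vertices form at most $2k-1$ monochromatic subpaths. So $3k^2\leq2k-2+k(2k-1)$, which is false. Hence Corollaries~\ref{PlanarDegree} and~\ref{PlanarOrder} are tight up to a constant factor.

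\medskip\noindent\textbf{Genus.}
There is a constant $d$ such that for all large $N$, some $N$-vertex graph with maximum degree at most $d$ has an edge between any two disjoint sets of at least $N/10$ vertices; any sufficiently good expander will do \cite{HLW06}. The Euler genus $g$ of this graph is at most its number of edges, so $g\leq dN/2$. In any 3-colouring, some colour class has at least $N/3$ vertices. If all its clusters had size at most $N/10$, then they could be grouped into two sets of at least $N/10$ vertices with no edge between them. So some cluster has size greater than $N/10\geq g/(5d)$.

\section{Open Problems}

Graphs with maximum degree $\Delta$ that exclude a fixed minor have 3-colourings with clustering $O(\Delta^5)$ \cite{DEMWW}. We do not improve this bound, and neither corollary extends to that setting. For Corollary~\ref{PlanarOrder}, this follows from the $\Omega(n^{2/5})$ lower bound for $K_6$-minor-free graphs in \cite{LMST08}.

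For Corollary~\ref{PlanarDegree}, take a large piece of the triangular lattice, and for each of its triangles add $3k$ vertices adjacent to the three corners. This graph is built from planar graphs by clique-sums, so it is $K_5$-minor-free, and it has maximum degree $18k+6$. In a 3-colouring with clustering $k$, no lattice triangle has three colours. So every cluster of the lattice that avoids the boundary is surrounded by a monochromatic closed walk through its neighbours. Iterating from the centre produces a cluster with more than $k$ vertices. Thus clustering $\Omega(\Delta)$ is necessary. Is clustering $O(\Delta)$ sufficient for every fixed excluded minor?

Finally, consider graphs that can be drawn in the plane with a bounded number of crossings per edge. Here the optimal clustering lies between $\Omega(\sqrt{\Delta})$ and the $O(\Delta^2)$ bound of \cite{DEMWW}. What is its order of magnitude?

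\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AH89} K. Appel and W. Haken. \emph{Every Planar Map is Four Colorable}. Contemp. Math. 98, Amer. Math. Soc., 1989.

\bibitem{DV95} H. N. Djidjev and S. M. Venkatesan. Planarization of graphs embedded on surfaces. In \emph{Graph-Theoretic Concepts in Computer Science (WG 1995)}, Lecture Notes in Comput. Sci. 1017, Springer, 1995.

\bibitem{DEMWW} V. Dujmovi\'c, L. Esperet, P. Morin, B. Walczak and D. R. Wood. Clustered 3-colouring graphs of bounded degree. \emph{Combin. Probab. Comput.} 31:123--135, 2022. arXiv:2002.11721.

\bibitem{DHM} V. Dujmovi\'c, H. Houdrouge and P. Morin. 3-Colouring graphs excluding a fixed minor. arXiv:2607.02159, 2026.

\bibitem{DMNW} V. Dujmovi\'c, P. Morin, S. Norin and D. R. Wood. 3-Colouring planar graphs. arXiv:2507.03163, 2025.

\bibitem{Dvorak} Z. Dvo\v{r}\'ak. Clustered coloring of $(\text{path}+2K_1)$-free graphs on surfaces. arXiv:2306.09834, 2023.

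\bibitem{DN17} Z. Dvo\v{r}\'ak and S. Norin. Islands in minor-closed classes. I. Bounded treewidth and separators. arXiv:1710.02727, 2017.

\bibitem{DN21} Z. Dvo\v{r}\'ak and S. Norin. Weak diameter coloring of graphs on surfaces. arXiv:2111.07147, 2021.

\bibitem{EJ14} L. Esperet and G. Joret. Colouring planar graphs with three colours and no large monochromatic components. \emph{Combin. Probab. Comput.} 23:551--570, 2014.

\bibitem{EO16} L. Esperet and P. Ochem. Islands in graphs on surfaces. \emph{SIAM J. Discrete Math.} 30:206--219, 2016.

\bibitem{Gale79} D. Gale. The game of Hex and the Brouwer fixed-point theorem. \emph{Amer. Math. Monthly} 86:818--827, 1979.

\bibitem{HLW06} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43:439--561, 2006.

\bibitem{KMRV97} J. Kleinberg, R. Motwani, P. Raghavan and S. Venkatasubramanian. Storage management for evolving databases. In \emph{Proc. 38th FOCS}, 353--362, 1997.

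\bibitem{LMST08} N. Linial, J. Matou\v{s}ek, O. Sheffet and G. Tardos. Graph colouring with no large monochromatic components. \emph{Combin. Probab. Comput.} 17:577--589, 2008.

\bibitem{LT80} R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9:615--627, 1980.

\bibitem{LW} C.-H. Liu and D. R. Wood. Clustered coloring of graphs with bounded layered treewidth and bounded degree. arXiv:2209.12327, 2022. First appeared as part of arXiv:1905.08969.

\bibitem{MT01} B. Mohar and C. Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{RSST97} N. Robertson, D. Sanders, P. Seymour and R. Thomas. The four-colour theorem. \emph{J. Combin. Theory Ser. B} 70:2--44, 1997.

\bibitem{Wood} D. R. Wood. Defective and clustered graph colouring. \emph{Electron. J. Combin.}, Dynamic Survey DS23, 2018.

\end{thebibliography}
\end{document}
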